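\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}[1][Proof]%
 {\begin{trivlist}\item[]\textbf{#1.} }%
 {\hspace*{\fill}$\blacksquare$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\rp}{\mathrm{p}}

\begin{document}

\title{\bf A direct construction of pearled bilayers in the planar
Functionalized Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A pearled bilayer is an equilibrium of the functionalized
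Cahn-Hilliard (FCH) equation whose thickness varies periodically along its
length. Promislow and Wu approached the existence of such equilibria near a
flat bilayer through an eight-dimensional center manifold, a cubic normal form
and a singular Poincar\'e map. We give a short, self-contained proof of their
main theorem. We split the equation into two second-order equations and scale
the two unknowns differently. The limiting problem reduces to two algebraic
equations with simple roots, and the implicit function theorem applies. The
proof gives a sharper remainder, covers any bounded range of the amplitude
parameter, and removes a non-degeneracy hypothesis which, as we show, is never
satisfied.
\end{abstract}

\hrule

\section{The Functionalized Cahn-Hilliard model}

Lipids and other amphiphilic molecules gather in a solvent into thin sheets,
called bilayers, which can break up into strings of beads. Free energies for
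such mixtures go back to \cite{TS,GS}. A much studied special case, see
\cite{GHPY,DHPW}, is the strong functionalized Cahn-Hilliard energy
\[
\mathcal F(u)=\int_\Omega \frac12\big(\eps^2\Delta u-W'(u)\big)^2
-\eps\Big(\frac{\eta_1}{2}\eps^2|\nabla u|^2+\eta_2W(u)\Big)\rmd x .
\]
Here $0<\eps\ll1$ measures the bilayer width, and $W\in C^\infty(\R)$ is a
\emph{non-degenerate double well}: its critical points are two non-degenerate
minima, $-1$ and $m>0$, and a non-degenerate maximum at $0$, and
$W(-1)=0>W(m)$. We set $\mu_-:=W''(-1)$ and $\eta_d:=\eta_1-\eta_2$. Critical
points of $\mathcal F$ at fixed mass satisfy, for some multiplier $\gamma$,
\begin{equation}\label{e:FCH}
\big(\eps^2\Delta-W''(u)+\eps\eta_1\big)\big(\eps^2\Delta u-W'(u)\big)
+\eps\eta_dW'(u)=\eps\gamma .
\end{equation}

Doelman, Hayrapetyan, Promislow and Wetton \cite{DHPW} constructed bilayer
solutions of \eqref{e:FCH} and located the onset of their pearling instability.
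Kraitzman and Promislow \cite{KP} extended the stability criterion to general
interfaces. The existence of pearled equilibria is the subject of Promislow and
Wu \cite{PW}, whose argument is the only one we know of. They regard the
tangential variable as time, reduce \eqref{e:FCH} to an ODE in eight
dimensions, and compute its normal form to third order. This reveals a
degenerate $1{:}1$ resonance, whose periodic orbits they continue by adapting
\cite{IP}. All our references to \cite{PW} are to its arXiv version.

We work instead with the elliptic problem itself, in a space of even periodic
functions, and count the period among the unknowns. This is how Dancer
\cite{Da} found periodic modulations of a homoclinic profile for second-order
equations; see also \cite{DKPW}. We divide by the amplitude as in the proof of
the Crandall-Rabinowitz theorem \cite{CR}. That theorem is not enough here,
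because its transversality condition degenerates as $\eps\to0$, and we need
control of the branch that is uniform in $\eps$. We therefore pass to the
second-order system used for bilayers in \cite{DHPW,KP}, and perturb its two
unknowns at the \emph{different} orders $\sqrt\eps$ and $1$. With this scaling,
which is the new step, the limit $\eps\to0$ is regular. The sizes of the
amplitude and of the frequency shift are those found in \cite{PW}.

\subsection{Pearling of flat bilayers}

On $\Omega=\R^2$ we use the coordinates $\tau=x_1$ and $r=x_2/\eps$, so that
$\eps^2\Delta=\partial_r^2+\eps^2\partial_\tau^2$. Let $u_0(r)$ be the even
solution of $u_0''=W'(u_0)$ homoclinic to $-1$, and let
\[
\caL_0:=\partial_r^2-W''(u_0).
\]
The essential spectrum of $\caL_0$ on $L^2(\R)$ is $(-\infty,-\mu_-]$, and the
function $u_0'\in\ker\caL_0$ has exactly one zero. By Sturm-Liouville theory,
the spectrum consists of two simple eigenvalues, $\lambda_0>0$ and $0$, and a
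subset of $(-\infty,-c]$ for some $c>0$. The $L^2$-normalized eigenfunctions
are $\psi_0>0$, which is even, and $\psi_1=u_0'/\|u_0'\|_{L^2}$, which is odd.
Let $v_0$ be the bounded even solution of
\begin{equation}\label{e:v0}
\caL_0v_0=\gamma-\eta_dW'(u_0),
\end{equation}
and define
\begin{equation}\label{e:alpha}
M:=W'''(u_0)v_0-\eta_dW''(u_0),\qquad
\alpha_0:=\frac1{4\lambda_0^2}\int_\R M\psi_0^2\rmd r .
\end{equation}
The \emph{flat bilayer} $u_h(r)=u_0(r)+\caO(\eps)$ is the even homoclinic
solution of \eqref{e:FCH} that continues $u_0$, and $u_-(\eps)$ is its limit as
$|r|\to\infty$. Lemma~\ref{l:bilayer} contains a construction of $v_0$ and
$u_h$.

\begin{Theorem}[pearled flat bilayers]\label{t:main}
Let $W$ be a non-degenerate double well, and let $\eta_1,\eta_2,\gamma\in\R$ be
such that $\alpha_0>0$. For every $\kappa_0>0$ there is $\eps_0>0$ with the
following property. For $\eps\in(0,\eps_0]$, $\kappa\in[-\kappa_0,\kappa_0]$
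and either choice of sign, equation \eqref{e:FCH} has a solution
$u_\rp^\pm(\tau,r)$, even in both variables and $T_\rp^\pm$-periodic in $\tau$,
with
\begin{align}
u_\rp^\pm(\tau,r)&=u_h(r)+2\frac{\sqrt{\eps|\kappa|}}{\sqrt[4]{\alpha_0}}
\cos\Big(\frac{2\pi\tau}{T_\rp^\pm}\Big)\psi_0(r)
+\caO\big(\eps\sqrt{|\kappa|}\big),\label{e:up}\\
T_\rp^\pm&=\frac{2\pi\eps}{\sqrt{\lambda_0}}
\Big[1\mp\sqrt{\alpha_0\eps}+\caO(\eps)\Big].\label{e:Tp}
\end{align}
The first remainder is taken in $L^\infty(\R^2)$, and the implied constants do
not depend on $\eps$ or $\kappa$. The period is a smooth function of
$(\sqrt\eps,\sqrt{|\kappa|})$ and is minimal when $\kappa\neq0$. The solution
is a smooth function of $(\tau,r,\sqrt\eps,\sqrt{|\kappa|})$, and
\begin{equation}\label{e:far}
\lim_{r\to\pm\infty}u_\rp^\pm(\tau,r)=\lim_{r\to\pm\infty}u_h(r)=u_-(\eps)
\qquad\text{uniformly in }\tau,
\end{equation}
for both families and at both ends.
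\end{Theorem}

\subsection{Comparison with the earlier statement}

The family $(u_\rp^+,T_\rp^+)$, with its translates, has every property
asserted in the main theorem of \cite{PW}, Theorem~1 there. In that statement
$\kappa_0$ is small, the dependence is smooth in $\sqrt[4]{\eps}$, and the
remainder in \eqref{e:up} has an additional term $\caO(\eps^{3/2})$. The family
$u_\rp^-$ has the frequency of the normal form orbits with negative first
integral in \cite[Lemma~2.9]{PW}.

The theorem in \cite{PW} also assumes that
\begin{equation}\label{e:beta}
\beta_0:=\frac1{4\lambda_0^2}\int_\R M\psi_1^2\rmd r
\end{equation}
is nonzero. This assumption controls the meander modes, which are odd in $r$
and so do not appear in our setting. Removing it matters, because translation
invariance forces $\beta_0=0$ for all parameter values. By contrast, for every
$W$ the condition $\alpha_0>0$ holds on an open half-plane of parameters
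$(\gamma,\eta_d)$. Both facts are proved in the Appendix, and neither is used
in the proof of Theorem~\ref{t:main}. We do not treat the companion result for
circular bilayers, \cite[Theorem~2]{PW}, for which the reflection $r\mapsto-r$
is not available.

\section{Construction of the Pearled Flat Bilayer}

Section~\ref{ss:lin} sets up the function spaces, the flat bilayer and the one
linear operator that we have to invert. In Section~\ref{ss:scale} we rescale
the equation, and in Section~\ref{ss:solve} we solve it. Throughout, we write
\eqref{e:FCH} as the system
\begin{equation}\label{e:sys}
\begin{aligned}
\eps^2\Delta u-W'(u)-\eps v&=0,\\
\eps^2\Delta v-W''(u)v+\eps\eta_1v+\eta_dW'(u)-\gamma&=0,
\end{aligned}
\end{equation}
from which \eqref{e:FCH} follows, for $\eps>0$, by eliminating $v$.

\subsection{The flat bilayer and the linearized operator}\label{ss:lin}

Let $\Sigma:=(\R/2\pi\Z)\times\R$, with coordinates $(t,r)$. On $\R$ or on
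$\Sigma$, let $H^k_\ev$ be the space of $H^k$ functions that are even in each
variable. Put $L^2_\ev:=H^0_\ev$, and let $\caZ^k:=\R\oplus H^k_\ev$ be the
space obtained by adding the constants. We regard functions of $r$ also as
functions on $\Sigma$.

We use the following standard facts for $k\ge2$; see \cite[Chapter~13]{Ta}.
Functions in $H^k_\ev$ are continuous, are bounded by a multiple of their norm,
and tend to zero uniformly as $|r|\to\infty$. The space $\caZ^k$ is a Banach
algebra. For $g\in C^\infty(\R)$, the map $f\mapsto g(f)$ takes bounded subsets
of $\caZ^k$ to bounded subsets of $\caZ^k$. By Taylor's formula it is therefore
a smooth map of $\caZ^k$ into itself.

\begin{Lemma}[flat bilayer]\label{l:bilayer}
For small $|\eps|$, the system \eqref{e:sys} has a unique $\tau$-independent
solution $(u_h,v_h)$ near $(u_0,v_0)$ in $\caZ^2(\R)\times\caZ^2(\R)$. It is
smooth in $\eps$ and equals $(u_0,v_0)$ at $\eps=0$.
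\end{Lemma}

\begin{Proof}
Since $\psi_1$ is odd, $\caL_0:H^2_\ev\to L^2_\ev$ is an isomorphism. Since
$\caL_01+\mu_-\in L^2_\ev$ and $\mu_-\ne0$, so is $\caL_0:\caZ^2\to\caZ^0$. In
particular \eqref{e:v0} defines $v_0\in\caZ^2$. With $\partial_r^2$ in place of
$\eps^2\Delta$, the left side of \eqref{e:sys} is a smooth map
$\caZ^2\times\caZ^2\times\R\to\caZ^0\times\caZ^0$ that vanishes at
$(u_0,v_0,0)$. Its derivative in $(u,v)$ at that point is the invertible
operator
$\left(\begin{smallmatrix}\caL_0&0\\-M&\caL_0\end{smallmatrix}\right)$, so the
implicit function theorem applies.
\end{Proof}

On $\Sigma$ we introduce
\[
L:=\caL_0+\lambda_0\partial_t^2,\qquad \Psi:=\psi_0(r)\cos t,\qquad
\Pi f:=\frac1\pi\int_\Sigma f\,\Psi\rmd t\rmd r ,
\]
so that $\Pi\Psi=1$. Let $X$ and $Y$ be the kernels of $\Pi$ in
$H^2_\ev(\Sigma)$ and $L^2_\ev(\Sigma)$, respectively.

\begin{Lemma}\label{l:L}
We have $L\Psi=0$, and $L:X\to Y$ is an isomorphism.
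\end{Lemma}

\begin{Proof}
The operator $L$ is self-adjoint on $L^2_\ev(\Sigma)$ with domain
$H^2_\ev(\Sigma)$. Expansion in $\cos nt$ makes it the direct sum of the
operators $\caL_0-n^2\lambda_0$, $n\ge0$, acting on even functions of $r$. On
such functions the spectrum of $\caL_0$ consists of the simple eigenvalue
$\lambda_0$ and a subset of $(-\infty,-c]$. Hence $0$ is a simple, isolated
eigenvalue of $L$. It comes from $n=1$ and has eigenfunction $\Psi$.
\end{Proof}

\subsection{The rescaled system}\label{ss:scale}

Put $\eps=\delta^2$. We describe the unknown period $T$ by a real number
$\sigma$, setting
\begin{equation}\label{e:T}
T=\frac{2\pi\eps}{\sqrt{\lambda_0+\delta\sigma}},\qquad t=\frac{2\pi\tau}{T},
\qquad\text{so that}\qquad
\eps^2\Delta=\caD:=\partial_r^2+(\lambda_0+\delta\sigma)\partial_t^2 .
\end{equation}
Given an amplitude $a\in\R$, we look for a solution of \eqref{e:sys} in the
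form
\begin{equation}\label{e:ansatz}
u=u_h+\delta a\,p,\qquad v=v_h+a\,q,\qquad p,q\in H^2_\ev(\Sigma).
\end{equation}

\begin{Lemma}[rescaled system]\label{l:scale}
There are smooth $\caZ^2(\Sigma)$-valued functions $A_1,A_2,A_3$ of
$(\delta,a,p)$, defined for $\delta$ near $0$ and all $a\in\R$,
$p\in H^2_\ev(\Sigma)$, such that \eqref{e:ansatz} solves \eqref{e:sys}
whenever
\begin{equation}\label{e:pq}
Lp=\delta\,(q+A_1p-\sigma p_{tt}),\qquad
Lq=\delta\,(A_3p+A_2q-\sigma q_{tt}).
\end{equation}
At $\delta=0$ they take the values
\begin{equation}\label{e:A}
A_1=\tfrac12aW'''(u_0)p,\qquad A_2=aW'''(u_0)p,\qquad A_3=M .
\end{equation}
\end{Lemma}

\begin{Proof}
For smooth $g$ write $\overline g:=\int_0^1g(u_h+\theta\delta ap)\rmd\theta$,
so that $g(u)-g(u_h)=\delta ap\,\overline{g'}$. Since $(u_h,v_h)$ solves
\eqref{e:sys}, the left sides of \eqref{e:sys} at \eqref{e:ansatz} equal
\begin{equation}\label{e:res}
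\delta a\Big[\caD p-\overline{W''}\,p-\delta q\Big]\qquad\text{and}\qquad
a\Big[\caD q-\big(W''(u)-\delta^2\eta_1\big)q-\delta A_3p\Big],
\end{equation}
where $A_3:=v_h\overline{W'''}-\eta_d\overline{W''}$. This is smooth and equals
$M$ at $\delta=0$. Define $A_1$ and $A_2$ by
\[
\delta A_1=\overline{W''}-W''(u_0),\qquad
\delta A_2=W''(u)-\delta^2\eta_1-W''(u_0).
\]
The right sides are smooth in $(\delta,a,p)$ and vanish at $\delta=0$. Hence
$A_1$ and $A_2$ are smooth, and at $\delta=0$ they equal the
$\delta$-derivatives of the right sides. As $u_h=u_0+\caO(\delta^2)$, this
gives \eqref{e:A}. Finally $\caD=L+W''(u_0)+\delta\sigma\partial_t^2$, so
\eqref{e:pq} says that both brackets in \eqref{e:res} vanish.
\end{Proof}

\subsection{Construction of the pearled solutions}\label{ss:solve}

\begin{Proof}[Proof of Theorem \ref{t:main}]
We solve \eqref{e:pq} with
\begin{equation}\label{e:split}
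p=\Psi+\delta\phi,\qquad q=b\Psi+\delta\chi,\qquad \phi,\chi\in X,\quad b\in\R .
\end{equation}
Because $L\Psi=0$, a factor $\delta$ cancels from \eqref{e:pq}. It is thus
enough to find zeros of the smooth map
\[
G(\phi,\chi,\sigma,b;\delta,a):=
\begin{pmatrix}L\phi+\sigma p_{tt}-q-A_1p\\
L\chi+\sigma q_{tt}-A_3p-A_2q\end{pmatrix}
\in L^2_\ev(\Sigma)\times L^2_\ev(\Sigma).
\]

\emph{The limit problem.} By \eqref{e:A},
\[
G\big|_{\delta=0}=
\begin{pmatrix}L\phi-(\sigma+b)\Psi-\tfrac12aW'''(u_0)\Psi^2\\
L\chi-(\sigma b+M)\Psi-abW'''(u_0)\Psi^2\end{pmatrix}.
\]
We decompose each entry according to $L^2_\ev=\R\Psi\oplus Y$. The functional
$\Pi$ annihilates $L\phi$ and $L\chi$. It also annihilates $W'''(u_0)\Psi^2$,
because $\int_0^{2\pi}\cos^3t\rmd t=0$. By \eqref{e:alpha},
$\Pi(M\Psi)=4\lambda_0^2\alpha_0$. The $\Psi$-components of $G|_{\delta=0}=0$
are therefore
\begin{equation}\label{e:alg}
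\sigma+b=0,\qquad \sigma b+4\lambda_0^2\alpha_0=0 .
\end{equation}
These equations involve neither $(\phi,\chi)$ nor $a$. Since $\alpha_0>0$, they
have the two roots
\[
\sigma=-b=\pm2\lambda_0\sqrt{\alpha_0},
\]
and at each the Jacobian determinant $\sigma-b=2\sigma$ is nonzero. Fix one
root. By Lemma~\ref{l:L}, the $Y$-components then determine $\phi$ and $\chi$
uniquely, as affine functions of $a$.

\emph{Continuation.} At each of these zeros, the derivative of $G$ with respect
to $(\phi,\chi,\sigma,b)\in X\times X\times\R^2$ is block triangular. Its
diagonal blocks are $L:X\to Y$, twice, and the Jacobian matrix of \eqref{e:alg}
up to sign. So it is an isomorphism. Let
$a_0:=2\sqrt{\kappa_0}/\sqrt[4]{\alpha_0}$, and apply the implicit function
theorem at each point of the compact segment $\delta=0$, $|a|\le a_0$. By local
uniqueness, the resulting solutions patch together into a smooth solution
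$(\phi,\chi,\sigma,b)(\delta,a)$ of $G=0$ on a rectangle $|\delta|\le\delta_0$,
$|a|\le a_0$. On this rectangle
\begin{equation}\label{e:bounds}
\|\phi\|_{H^2}+\|\chi\|_{H^2}=\caO(1),\qquad
\sigma=\pm2\lambda_0\sqrt{\alpha_0}+\caO(\delta),
\end{equation}
and after decreasing $\delta_0$ we have $\lambda_0+\delta\sigma>0$.

\emph{Regularity.} By Lemma~\ref{l:scale}, the pair $(u,v)$ in \eqref{e:ansatz}
solves \eqref{e:sys}. Both entries depend smoothly on $(\delta,a)$ in
$\caZ^2(\Sigma)$. Suppose that they do so in $\caZ^k$ for some $k\ge2$. Then so
do $(\caD-1)u$ and $(\caD-1)v$, by \eqref{e:sys}. The constant-coefficient
elliptic operator $\caD-1:\caZ^{k+2}\to\caZ^k$ is invertible and depends
smoothly on $(\delta,a)$, so we may replace $k$ by $k+2$. By induction $u$ and
$v$ are smooth in $(t,r,\delta,a)$. In particular, for $\delta>0$, $u$ is a
classical solution of \eqref{e:FCH}.

\emph{Asymptotics.} Take $\eps_0=\delta_0^2$, $\delta=\sqrt\eps$ and
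$a=2\sqrt{|\kappa|}/\sqrt[4]{\alpha_0}$. Let $T_\rp^\pm$ be given by
\eqref{e:T}, and let $u_\rp^\pm(\tau,r):=u(2\pi\tau/T_\rp^\pm,r)$. By
\eqref{e:ansatz} and \eqref{e:split},
\[
u=u_h+\sqrt\eps\,a\,\psi_0(r)\cos t+\eps a\,\phi,\qquad
T_\rp^\pm=\frac{2\pi\eps}{\sqrt{\lambda_0}}
\Big(1+\frac{\sqrt\eps\,\sigma}{\lambda_0}\Big)^{-1/2}.
\]
Now \eqref{e:up} and \eqref{e:Tp} follow from \eqref{e:bounds}, and
\eqref{e:far} holds because $u-u_h\in H^2_\ev(\Sigma)$. If $\kappa\ne0$, then
$\Pi(u-u_h)=\sqrt\eps\,a\neq0$. The first harmonic of $u$ is then nonzero, and
so the period is minimal.
\end{Proof}

\begin{Remark}
The pearling is exponentially localized, uniformly in the parameters. Indeed,
$A_1,A_2,A_3$ are uniformly bounded, so by \eqref{e:pq} the function
$\rho=p^2+q^2$ satisfies
\[
\caD\rho\ge2p\,\caD p+2q\,\caD q\ge\big(2W''(u_0)-\caO(\delta)\big)\rho
\ge\mu_-\rho
\]
for small $\delta$ and for $|r|$ beyond a fixed constant. Since $\rho$ is
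uniformly bounded and vanishes at infinity, the maximum principle gives
$|u_\rp^\pm-u_h|\le C\sqrt{\eps|\kappa|}\,e^{-\sqrt{\mu_-}\,|r|/2}$.
\end{Remark}

\section{Appendix}

We verify the two facts about $\alpha_0$ and $\beta_0$ stated in the
introduction. The dependence of $\alpha_0$ on $\eta_d$ is known from the
pearling criterion in \cite[Theorem~1.1]{KP}.

\begin{Lemma}
For every non-degenerate double well $W$ and all $\eta_1,\eta_2,\gamma$ we have
$\beta_0=0$. Moreover $\alpha_0$ is linear in $(\gamma,\eta_d)$, and equals
$\eta_d/(4\lambda_0)$ when $\gamma=0$.
\end{Lemma}

\begin{Proof}
Differentiating \eqref{e:v0} gives $\caL_0v_0'=Mu_0'$. As $v_0'\in H^1(\R)$, it
follows that $v_0'\in H^2(\R)$, and
\[
\int_\R M(u_0')^2\rmd r=\int_\R u_0'\,\caL_0v_0'\rmd r
=\int_\R v_0'\,\caL_0u_0'\rmd r=0 .
\]
Since $\psi_1$ is a multiple of $u_0'$, this says that $\beta_0=0$.

Linearity of $\alpha_0$ is clear from \eqref{e:v0} and \eqref{e:alpha}. Let
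$\gamma=0$ and $V:=W''(u_0)$. From $\caL_0(ru_0')=2W'(u_0)$ we get
$v_0=-\frac12\eta_d\,ru_0'$, and hence $M=-\eta_d(V+\frac12rV')$. Testing
$\psi_0''=(V+\lambda_0)\psi_0$ against $\psi_0-2r\psi_0'$ gives
$\int_\R(V+\frac12rV')\psi_0^2\rmd r=-\lambda_0$. Therefore
$\int_\R M\psi_0^2\rmd r=\eta_d\lambda_0$.
\end{Proof}

\begin{thebibliography}{10}

\bibitem{CR}
{\sc M.~G. Crandall and P.~H. Rabinowitz}, {\em Bifurcation from simple
eigenvalues}, J. Funct. Anal., 8 (1971), pp.~321--340.

\bibitem{Da}
{\sc E.~N. Dancer}, {\em New solutions of equations on $\R^n$}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4), 30 (2001), pp.~535--563.

\bibitem{DKPW}
{\sc M.~del Pino, M.~Kowalczyk, F.~Pacard, and J.~Wei}, {\em The Toda system
and multiple-end solutions of autonomous planar elliptic problems}, Adv. Math.,
224 (2010), pp.~1462--1516; arXiv:0710.0640.

\bibitem{DHPW}
{\sc A.~Doelman, G.~Hayrapetyan, K.~Promislow, and B.~Wetton}, {\em Meander and
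pearling of single-curvature bilayer interfaces in the functionalized
Cahn-Hilliard equation}, SIAM J. Math. Anal., 46 (2014), pp.~3640--3677.

\bibitem{GHPY}
{\sc N.~Gavish, G.~Hayrapetyan, K.~Promislow, and L.~Yang}, {\em Curvature
driven flow of bi-layer interfaces}, Phys. D, 240 (2011), pp.~675--693.

\bibitem{GS}
{\sc G.~Gompper and M.~Schick}, {\em Correlation between structural and
interfacial properties of amphiphilic systems}, Phys. Rev. Lett., 65 (1990),
pp.~1116--1119.

\bibitem{IP}
{\sc G.~Iooss and M.-C. P\'erou\`eme}, {\em Perturbed homoclinic solutions in
reversible $1{:}1$ resonance vector fields}, J. Differential Equations, 102
(1993), pp.~62--88.

\bibitem{KP}
{\sc N.~Kraitzman and K.~Promislow}, {\em Pearling bifurcations in the strong
functionalized Cahn-Hilliard free energy}, SIAM J. Math. Anal., 50 (2018),
pp.~3395--3426; arXiv:1711.00396.

\bibitem{PW}
{\sc K.~Promislow and Q.~Wu}, {\em Existence of pearled patterns in the planar
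functionalized Cahn-Hilliard equation}, J. Differential Equations, 259 (2015),
pp.~3298--3343; arXiv:1410.0447.

\bibitem{Ta}
{\sc M.~E. Taylor}, {\em Partial Differential Equations III: Nonlinear
Equations}, 2nd ed., Springer, New York, 2011.

\bibitem{TS}
{\sc M.~Teubner and R.~Strey}, {\em Origin of the scattering peak in
microemulsions}, J. Chem. Phys., 87 (1987), pp.~3195--3200.

\end{thebibliography}

\end{document}
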